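# Dynamic Correlation Clustering with Static Approximation Ratios in Optimal Update Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider correlation clustering of a graph that undergoes node insertions and deletions and is accessed through degree, edge and neighbor-sampling queries. We show that every static $\alpha$-approximation algorithm yields a dynamic $(\alpha+\varepsilon)$-approximation with $O(\log n)$ expected amortized queries per update. The guarantee holds with high probability against an adaptive adversary who chooses both insertions and deletions. If the static algorithm takes linear time on bounded-degree graphs, the amortized update time is also $O(\log n)$, and this gives ratio $1.387$. The best previous result for adversarial deletions was an unspecified constant ratio in polylogarithmic time (Braverman et al., 2026). We also prove that a high-probability guarantee of any constant ratio needs $\Omega(\log n)$ amortized queries, and $\Omega(\sqrt n)$ queries without amortization.

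## 1 Introduction

Many clustering tasks come with nothing more than pairwise judgments of similarity. Correlation clustering (Bansal et al., 2004) models them by a graph whose edges join the similar pairs. It asks for a partition minimizing the number of edges between clusters plus the number of non-edges inside clusters.

The problem is APX-hard (Charikar et al., 2005), and the Pivot algorithm of Ailon et al. (2008) has ratio 3. The cluster LP gives $1.485+\varepsilon$ (Cao et al., 2024), even in sublinear time (Cao et al., 2025). Recent preprints improve the ratio to $1.3865+\varepsilon$ (García-Soriano and Schohn, 2026) and then to $4/3-10^{-63}$ (Azizeddin and Kipouridis, 2026).

Under edge updates, Cao et al. (2026) maintain ratio $1.485$ by rebuilding periodically. They use the fact that an edge update changes the cost of a clustering by one. A node update can change $\Theta(n)$ edges, and a fast algorithm cannot even read them.

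Cohen-Addad, Lattanzi, Maggiori and Parotsidis (2024) obtained the first constant ratio in polylogarithmic time for node updates, assuming that deletions are random. Dalirrooyfard et al. (2025) achieved $20+\varepsilon$ with a weaker form of random deletions. Braverman et al. (2026) handled adversarial deletions, even by an adversary who sees the algorithm's state, with an unspecified constant ratio. This leaves two questions: do node updates force any loss in the ratio, and what is the right update time?

**Our Contribution.** We answer both. The loss in the ratio can be made arbitrarily small (Theorem 1). For a high-probability guarantee, the amortized query complexity is $\Theta(\log n)$ for every constant ratio above 1, and amortization is necessary (Corollary 2 and Theorem 3).

| | Ratio | Deletions | Amortized cost |
|---|---|---|---|
| Cohen-Addad et al. (2024) | $O(1)$ | random | $\operatorname{polylog} n$ time |
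| Dalirrooyfard et al. (2025) | $20+\varepsilon$ | random, soft | $\operatorname{polylog} n$ time |
| Braverman et al. (2026) | $O(1)$ | adaptive | $\operatorname{polylog} n$ time |
| This paper | $1.387$ | adaptive | $O(\log n)$ time |
| This paper | $1+\varepsilon$ | adaptive | $O(\log n)$ queries |

## 2 Problem Definition and the Query Model

The graph $G=(V,E)$ starts empty. Each update inserts a node with its edges or deletes a node. At most $n$ nodes are ever inserted, and $n$ is known and large. The adversary chooses each update after seeing the algorithm's state and past random bits.

**Definition (Database model; Assadi and Wang, 2022; Cohen-Addad et al., 2024).** After an update, the algorithm is told which node was inserted or deleted. It may query the current graph for the degree of a node, for the presence of an edge, or for a uniformly random neighbor of a node.

Deleted nodes cannot be queried. Between updates, the cluster label of any node must be readable in $O(1)$ time without queries. We use a word RAM in which a query, or a uniform or geometric random draw, takes one step. Charging $O(\log n)$ per query, as Cohen-Addad et al. do, multiplies our time bounds by $\log n$.

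Let $N[v]$ be the neighborhood of $v$ including $v$, and let $d(v)=|N[v]|$. Put $\chi(v,u)=1$ if $u\in N[v]$ and $\chi(v,u)=-1$ otherwise. Functions on nodes extend to sets by summation. Let $\operatorname{gain}(C)$ be the sum of $\chi$ over unordered pairs of distinct nodes of $C$. The cost of a clustering is then $|E|$ minus the total gain of its clusters. The optimal cost of the current graph is $\mathrm{OPT}$.

We take $\varepsilon$ below a small absolute constant and prove ratio $\alpha+O(\varepsilon)$. Set
$$\eta=\varepsilon^2,\qquad \lambda=\eta/8,\qquad \sigma=\lambda^3,\qquad \zeta=\sigma^3 .$$
Let $\beta$ be the largest power of two not exceeding $\varepsilon\zeta$, and set $\rho=\beta^{-17}$ and $\delta=\rho^{-1/\beta^2}$. The notation $O_\varepsilon$ hides dependence on $\varepsilon$.

For a subroutine, "w.h.p." means with probability at least $1-n^{-20}$ given the past. Suppose $x$ is the mean of a variable in $[0,2]$ that we can sample. Then $\operatorname{Test}(x,\tau)$ uses $O(\tau^{-1}\log n)$ fresh samples and w.h.p. answers *high* if $x\ge\tau$ and *low* if $x\le\tau/2$. We assume that all subroutines succeed, and account for failures in Appendix F.

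## 3 Algorithm and Techniques

The algorithm has two layers. The first maintains near-cliques, which we call *cores*, in the spirit of Cohen-Addad et al. (2021) and Assadi and Wang (2022). Its main mechanisms also appear in Braverman et al. (2026): clusters tolerate outgoing edges, are rebuilt lazily, and release well-connected outsiders when they form, while sampling controls the unclustered nodes. We give a version with $O(\log n)$ update time and the invariants we need.

The second layer is our main contribution. It turns the cores into an $(\alpha+\varepsilon)$-approximation.

### 3.1 Challenges in Preserving the Ratio

As in the preclustering of Cohen-Addad et al. (2023), we can afford additive errors only around nodes outside the near-cliques. We would like to recluster those nodes periodically, as Cao et al. (2026) do. There are three obstacles.

1. Nodes of different degrees need different periods. We separate them into bands using the shifting technique (Hochbaum and Maass, 1985).
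2. High-degree nodes can be inserted and deleted repeatedly, hiding the relevant edges from neighbor sampling. While edges are visible we record small sets containing them, and we later recover them by edge queries.
3. A band has too many edges to read. We run the static algorithm on a bounded-degree sample and extend its solution to all nodes.

### 3.2 The Repair Procedure

Each node is either *loose* or a member of one core. It receives a new time stamp whenever it enters a core or is released. Stamps are distinct and define *older* and *younger*.

To *release* $v$ is to make it loose and set its *weight* $w(v)$ to the least power of two that is at least $d(v)$. Core members have weight 0. A loose node is *overweight* if $w(v)>4d(v)$.

The members that have been in a core $K$ since its creation are its *founders*. The others are *guests*. We write $k$ for the size of $K$ at creation. After each deletion and each creation, every core with fewer than $k/2$ founders is *dissolved*: its members are released.

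Define
$$\operatorname{dis}(u,v)=\frac{|N[v]\setminus N[u]|}{d(v)}+\frac{|N[u]\setminus N[v]|}{d(u)},\qquad \nu(v)=\frac1{d(v)}\sum_{u\in N[v]}\operatorname{dis}(u,v).$$
For a loose node drawn in proportion to its weight, let $\bar\nu$ be the mean of $\nu$, and let $\bar o$ be the probability that it is overweight.

**Repair.** While there is a loose node, draw $v$ in proportion to its weight and do the following.

1. If $\operatorname{Test}(\bar o,\zeta)$ is high, test the overweight fraction among nodes of weight $w(v)$ with threshold $\zeta/4$. If that is also high, *scan* this weight: release each of its nodes $u$ with $d(u)\le w(u)/2$.
2. Otherwise, if $\operatorname{Test}(\bar\nu,6\zeta)$ is high, stop.
3. Otherwise, if $\operatorname{Test}(\nu(v),24\zeta)$ is low, call Settle$(v)$.

**Settle$(v)$.**

1. Sample $\Theta(\log n)$ nodes of $N[v]$. Let $K$ be the core with the most founders in the sample, if any. Test the fraction of $N[v]$ that are not founders of $K$ with threshold $\lambda$. If it is low, make $v$ a guest of $K$ and return.
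2. List $N[v]$ using $O(d(v)\log n)$ samples. Create a core from the nodes $u\in N[v]$ for which $\operatorname{Test}(\operatorname{dis}(u,v),\sigma)$ is low, removing them from their old cores.
3. Each new founder $u$ draws $L_0=\Theta_\varepsilon(\log n)$ samples from $N[u]$. Release each node outside the new core that is drawn at least $3\lambda L_0/4$ times in total.

A release during a scan is a *lowering*. Every other change of stamp, and every deletion, is a *move*.

### 3.3 The Checkpoint Procedure

Fix a *shift* $j\in\{0,\dots,\beta^{-2}-1\}$. The intervals $[\rho^i,\rho^{i+1})$ with $i\equiv j \pmod{\beta^{-2}}$ are *gaps*. The intervals $[A,\Delta)$ between consecutive gaps are *bands*. We keep the bands with $\Delta>1$, up to the first with $\Delta>2n$.

For a band put $D=\Delta/\beta^3$, so that $\delta D=\beta^{14}A$. A core *belongs* to the lowest band with $k\le3\Delta/\beta^2$. In particular,
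$$\beta A/8\le k\le 3\Delta/\beta^2\quad\Longrightarrow\quad K\text{ belongs to }[A,\Delta).\tag{1}$$

Each band works in *epochs*, each starting from scratch. At the start, $U$ is the set of nodes with weight in the band, $M=|U|$, and the *working set* is $W=U$. The *events* of the band are:

- a move or lowering of a node whose old or new weight is in the band;
- a move into or out of a core belonging to the band;
- a move of a node of $W$.

Let $Z$ be the set of nodes with an event in the current epoch. They are removed from $W$ and never added to it again in that epoch.

A checkpoint runs the following three steps, with $L=\Theta_\varepsilon(1+(\log n)/M)$ sufficiently large.

**Sweep.** Call $v\in U\setminus Z$ *visible* if $d(v)\le2w(v)/\beta^2$. Test the fraction of $U$ that is visible and not yet swept, with threshold $\delta$. If it is high, sweep all these nodes.

A swept node $v$ makes $L$ draws. Each draw returns any given neighbor with probability $\beta^2/(2w(v))$, and otherwise nothing. A returned node $y$ is kept if it is older than $v$ and is either loose or in a core with $k\le3w(v)/\beta^2$. A kept draw puts *mass* $1/L$ on $y$. If $y$ is in a core $K$, it also puts mass $1/L$ on $K$ and on the pair $(v,K)$.

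- If $M\ge\beta^2A$, a node enters $W$ when its mass reaches $\beta^5$.
- A core of the band becomes *open* when its mass reaches $\beta^{13}k$. Its members outside $Z$ then enter $W$.

The other cores of the band are *closed*. For closed $K$, let $I(K)$ consist of the nodes $v\in W$ such that $v\in K$ or $(v,K)$ has mass at least $\beta^5$.

**Cover.** The band keeps a list of node sets called *bags*. An edge is *covered* if some bag contains both its ends. Call $v\in W$ *small* if $d(v)\le D$. A *step* from a small node goes to each small neighbor with probability $1/D$ and otherwise fails. Steps from other nodes fail.

Choose $v\in W$ uniformly, and step from $v$ to $u$, from $v$ to $x$, and from $u$ to $y$. Let $\psi$ be the probability that all steps succeed and $xy$ is an uncovered edge. While $\operatorname{Test}(\psi,\delta^4)$ is high, make the following attempt.

1. Draw $v$ and $u$ as above, abandoning the attempt on failure.
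2. Take $D$ independent steps from $v$, giving $x_1,\dots,x_D$, and $D$ from $u$, giving $y_1,\dots,y_D$. Treat repetitions within a list as failures.
3. Let $\varphi$ be the fraction of index pairs $(i,i')$ for which $x_iy_{i'}$ is an uncovered edge. If $\operatorname{Test}(\varphi,\delta^4/12)$ is high, make the nodes of the two lists a bag.

**Solve.** This step runs at the first checkpoint of an epoch, after every sweep, and whenever the bags made since its last run have total size above $\delta M$.

Let $H$ be the graph of covered edges on $W$. The *prize* of $v\in W$ is
$$b(v)=\max\bigl(\{0\}\cup\{\chi(v,K\setminus W): v\in I(K)\}\bigr).$$
Estimate each $\chi(v,K\setminus W)$ from $L$ random members of $K$, rounding to the nearest integer. If the estimated prize is positive, let $K(v)$ be a core attaining it.

A *labeling* $x$ gives each node of $W$ a label or the symbol $\bot$. Nodes with a common label form a *class*. With $\chi$ evaluated in $H$, define
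$$\operatorname{val}(x)=\sum_{\text{classes }C}\operatorname{gain}(C)+\sum_{x(v)=\bot}b(v),\qquad \operatorname{tot}=|E(H)|+b(W),$$
and $\operatorname{cost}(x)=\operatorname{tot}-\operatorname{val}(x)$. The cost counts the edges not inside a class, the non-edges inside classes, and the prizes of labeled nodes. Let $\operatorname{opt}$ be its minimum. Solve computes a labeling by Lemma 7, using the estimated prizes.

### 3.4 Pseudocode of the Dynamic Algorithm

**On update number $t$:**

1. Release the inserted node, or remove the deleted node and dissolve its core if necessary.
2. Run Repair.
3. For every band of every shift:
   - if $|Z|>\delta M$, start a new epoch;
   - if $M>0$, and the epoch is new or $\lceil A\rceil$ divides $t$, run a checkpoint.
4. Select the shift whose gaps contain the least total weight.

The output uses the selected shift. A node in no working set joins the cluster of its core, or is a singleton if it is loose. Any other node $v$ follows the highest band whose working set contains it. If it has a label there, it joins the cluster of that band and label. If it has $\bot$, it joins the cluster of $K(v)$, or is a singleton if $K(v)$ is undefined or dissolved. One bit mask per node and shift makes this readable in $O(1)$ time.

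## 4 Overview of the Analysis

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $d_0$ with the following property. Let $\mathcal A$ be a static algorithm with expected ratio $\alpha\in[1,3]$ on graphs of maximum degree at most $d_0$. Then there is a dynamic algorithm that, against an adaptive adversary, is $(\alpha+\varepsilon)$-approximate at all times with probability at least $1-n^{-2}$.*

*For every $T$, the first $T$ updates take $O_\varepsilon(T\log n)$ queries and steps in expectation. Here a call to $\mathcal A$ counts as one step per node of its input, and each input has $O_\varepsilon(n)$ nodes.*

**Corollary 2.** *In the setting of Theorem 1, the following are attainable, with all costs expected and amortized:*

1. *ratio $1.387$ with $O(\log n)$ update time;*
2. *a ratio below $4/3$ with $O(\log n)$ queries and polynomial computation;*
3. *ratio $1+\varepsilon$ with $O_\varepsilon(\log n)$ queries and unrestricted computation.*

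Conversely, inserting the nodes of a graph one by one turns a dynamic algorithm into a static one. So, up to $\varepsilon$, the ratios attainable in polylogarithmic amortized time are exactly those attainable statically in near-linear time on bounded-degree graphs.

### 4.1 Outline of the Correctness Proof

Appendix A shows that cores are near-cliques and that the total weight is $O_\varepsilon(\mathrm{OPT})$. We can therefore afford errors that are a small multiple of the weight. Appendix B shows how to solve the problem with prizes by running $\mathcal A$ on a sample. Appendix C deduces that each band's output is good for its current instance.

Appendix D shows that these instances capture the optimum. After a few nodes are made singletons, every optimal cluster either lies in one working set or consists of members of a closed core and nodes that can claim its prize. Appendix F combines these statements.

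### 4.2 Outline of the Running Time Bound

Each update causes $O_\varepsilon(1)$ moves in the amortized sense, but a node can be lowered through all $O(\log n)$ bands. So we cannot spend $\log n$ steps per event in every band. We spend $O_\varepsilon(1+(\log n)/D)$, apart from a start-up cost per epoch, and this sums to $O_\varepsilon(\log n)$ over the bands. Appendix E gives the details.

## 5 Lower Bounds

**Theorem 3.** *Fix $\alpha\ge1$ and $c>0$. Consider an algorithm that, on every fixed update sequence, is $\alpha$-approximate after any given update with probability at least $1-\theta$.*

1. *If $\theta\le n^{-c}$, it makes $\Omega(n\log n)$ queries in expectation on some sequence of $O(n)$ updates.*
2. *If $\theta\le1/2$, its worst-case number of queries per update is $\Omega(\sqrt n)$.*

*Proof of 1.* Let $k=\lfloor n/4\rfloor$ and $f=\lfloor k/(16\alpha)\rfloor$. Insert disjoint $k$-cliques $K_1,K_2$. Then, $k$ times, insert a node $v$ and delete it. The node has a random type $i\in\{1,2\}$. It is adjacent to $k-f$ random nodes of $K_i$ and $f$ random nodes of the other clique.

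Since $\mathrm{OPT}\le2f$, an $\alpha$-approximation costs at most $k/8$. In it, the cluster of $v$ contains more than half of $K_1$ exactly when $v$ has type 1.

Each query can be simulated by one edge or sample query at $v$. After at most $f/2$ of these, each unrevealed node is adjacent to $v$ with conditional probability in $[f/(2k),1-f/(2k)]$, under either type. So the probabilities of any next answer under the two types differ by a factor of at most $2k/f\le64\alpha$.

Suppose that under type 1 the insertion takes at most $h\le f/2$ queries with probability at least $1/2$. Then under type 2 the algorithm errs with probability at least $(64\alpha)^{-h}/3$. Hence $h=\Omega(\log n)$. Sum over the $k$ rounds and fix the sequence by averaging. ∎

*Proof of 2.* We hide small cliques behind high-degree nodes, as Braverman et al. (2026) do in their lower bound for exact sparse-dense decompositions. Let $k=2B^2\le n/3$, with the integer $B$ maximal. Insert $k$ hubs, and then $k$ left nodes adjacent to all hubs. Next insert $r_1,\dots,r_k$, where $r_i$ is adjacent to all hubs and to its *partner*, the left node $\pi(i)$. Here $\pi$ is a random bijection. Finally delete the hubs. Now $\mathrm{OPT}=0$, so a correct output determines $\pi$.

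Suppose each update uses at most $h$ queries. Implement a sample query by scaling a uniform number in $[0,1)$ to a position in the neighbor list, with the partner listed last. A *swap* is a pair $i<j\le k/2$ with $j-i\le B$. There are at least $kB/4$ swaps. A swap is *detected* if the runs on $\pi$ and $\pi\circ(i\,j)$, with the same random numbers, have different transcripts.

In at least one of these two runs, the first query answered differently is of one of three kinds.

- An edge query between $r_i$ and the partner of $r_j$, or vice versa. It accounts for one swap.
- A degree or sample query at the partner of $r_j$, after $r_i$ and before $r_j$ arrives. It accounts for at most $B$ swaps. While at most $k/2$ of the $r$'s are present, a queried unmatched left node is matched within the next $B$ insertions with probability at most $2B/k$.
- A sample query revealing the matching edge of $r_i$ or $r_j$. It accounts for at most $2B$ swaps. With $z$ hubs present, a sample reveals a matching edge with probability at most $1/(z+1)$.

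In expectation, a run thus accounts for $O(kh+Bh\log k)=O(kh)$ swaps. Both bijections are uniform, so the expected number of detected swaps is $O(kh)$. If $h=o(B)$, then with probability $1-o(1)$ at least $kB/8$ bijections share the observed transcript. Given the random numbers and the transcript, $\pi$ is uniform among all bijections that share it. The output is therefore correct with probability $o(1)$. ∎

## Conclusion and Future Work

Node updates cost an arbitrarily small loss in the ratio and $\Theta(\log n)$ amortized queries. Our hidden constants are very large, and we make no claim of practicality.

We have not shown that the rounding of Azizeddin and Kipouridis (2026) runs in linear time on bounded-degree graphs. If it does, Theorem 1 gives ratio $4/3+\varepsilon$ in $O_\varepsilon(\log n)$ update time. We also leave open whether constant amortized time is possible when each output may fail with constant probability.

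## A Maintaining the Cores

When Settle$(v)$ is called, $\nu(v)<24\zeta\le\sigma^2/2$. So all but $\sigma d(v)$ nodes $u\in N[v]$ have $\operatorname{dis}(u,v)\le\sigma/2$. Also, $\operatorname{dis}(u,v)\le\sigma$ implies $|N[u]\triangle N[v]|\le2\sigma d(v)$. A new core $K$ therefore has $k\ge(1-\sigma)d(v)$ and, at creation,
$$|N[u]\triangle K|\le4\sigma k\qquad\text{for all }u\in K.\tag{2}$$
By Chernoff bounds, step 3 of Settle w.h.p. releases every outside node with at least $\lambda k$ neighbors in $K$, and none with at most $\lambda k/2$. By (2), it releases at most $8\sigma k/\lambda$ nodes.

**Lemma 4.** *Between operations, a loose node $v$ has at most $w(v)$ older neighbors, and each core $K$ satisfies:*

1. *$K$ has at most $3\lambda k$ guests, so $k/2\le|K|\le(1+3\lambda)k$.*
2. *Each $u\in K$ has at most $\eta|K|$ non-neighbors in $K$. Hence $|K|\le2d(u)$ and $k\le3d(u)$.*
3. *Each $u\in K$ has at most $\eta|K|$ older neighbors outside $K$. A founder has at most $4\sigma k$.*
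4. *Each node outside $K$ has at most $\eta|K|$ younger neighbors in $K$.*

*Proof.* A node older than $v$ existed when $v$ was stamped and has not changed state since. This proves the claim for loose nodes and, with (2), item 3 for founders.

Suppose $v$ joins $K$, and let $F$ be the set of founders at that time. Then $|N[v]\setminus F|<\lambda d(v)$. So $d(v)\le2k$ and $|N[v]\setminus F|\le2\lambda k$, which proves item 3 for guests.

The set $Y=\{u\in F\cap N[v]:\operatorname{dis}(u,v)\le\sigma\}$ is nonempty, and $|N[u]\triangle N[v]|\le4\sigma k$ for $u\in Y$. With (2) this gives $|F\setminus N[v]|\le8\sigma k$. Thus every member of a core is adjacent to all but $8\sigma k$ of its founders.

It follows that $|Y|\ge k/2-10\sigma k\ge k/3$, and every guest is adjacent to at least half of $Y$. Each node of $Y$ has at most $4\sigma k$ neighbors outside $N[v]$. So at most $8\sigma k$ guests lie outside $N[v]$, while at most $2\lambda k$ lie inside. This proves item 1. Item 2 follows from $8\sigma k+3\lambda k\le4\lambda k\le\eta|K|$.

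Finally, let $x\notin K$. If $x$ is older than a founder, it was not released when $K$ was created, so it is adjacent to fewer than $\lambda k$ founders. Adding the guests proves item 4. ∎

Fix an optimal clustering. For $v$ in cluster $C$, let $\operatorname{err}(v)=|N[v]\triangle C|$. Then $\operatorname{err}(V)=2\,\mathrm{OPT}$.

**Lemma 5.** *When Repair ends, $w(V)\le80\,\mathrm{OPT}/\zeta$. Hence $\beta w(V)\le80\varepsilon\,\mathrm{OPT}$.*

*Proof.* For $u,v$ in the same optimal cluster $C$,
$$\operatorname{dis}(u,v)\le4(\operatorname{err}(u)+\operatorname{err}(v))/|C|.$$
Indeed, this is trivial if $\operatorname{err}(u)+\operatorname{err}(v)\ge|C|/2$. Otherwise $d(u),d(v)\ge|C|/2$, and we use $|N[u]\triangle N[v]|\le\operatorname{err}(u)+\operatorname{err}(v)$.

Such pairs contribute at most $16\,\mathrm{OPT}$ to $\sum_v d(v)\nu(v)$, and cut edges contribute at most $4\,\mathrm{OPT}$. If Repair stops with loose nodes present, then $\bar o<\zeta$ and $\bar\nu>3\zeta$. Therefore
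$$3\zeta w(V)\le\sum_vw(v)\nu(v)\le2\zeta w(V)+4\cdot20\,\mathrm{OPT}.\qquad∎$$

**Lemma 6.** *The first $T$ updates cause $O_\varepsilon(T)$ moves and at most $4T/2^i$ scans of weight $2^i$. Repair takes $O_\varepsilon(T\log n)$ expected time in total.*

*Proof.* Let
$$\Phi=2\cdot\#\text{loose}+\#\text{guests}+8\sum_K(k-\#\text{founders of }K).$$
An insertion or deletion raises $\Phi$ by at most 8. Adding a guest lowers it by 1. A dissolution makes at most $k$ moves and lowers $\Phi$ by at least $2k$.

Now suppose Settle$(v)$ creates $K$. Among the nodes of $K$ that were founders just before, let $u$ be the youngest. Let $K'$ be its old core, created with size $k'$. (If there is no such node, omit $K'$ below.) By Lemma 4 and (2), $k'\le4k$. So at most $4\sigma k+4\sigma k'\le20\sigma k$ nodes of $K$ were founders of other cores.

Since $v$ did not become a guest, more than $\lambda d(v)/2$ nodes of $N[v]$ were not founders of $K'$. Hence at least $\lambda k/3$ nodes of $K$ were loose or guests. Each of them lowers $\Phi$ by at least 1.

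We claim that $|K'\setminus K|\le8\sigma k$. If at least half of $K'$ lies in $K$, each node of $K'\setminus K$ is adjacent to at least half of $K'\cap K$. Otherwise $u$ is adjacent to at least half of $K'\setminus K$. In both cases (2) gives the claim.

If $K'$ survives, then $k'\le16\sigma k$. If it is dissolved, its term in $\Phi$ vanishes and at most $8\sigma k$ nodes are released. Either way, $K'$ raises $\Phi$ by $O(\sigma k)$. Founders taken from other cores and the releases in step 3 add $O(\sigma k/\lambda)$. Apart from dissolutions of other cores, which pay for themselves, the creation thus makes at most $2k$ moves and lowers $\Phi$ by at least $\lambda k/4$. So there are $O(T/\lambda)$ moves.

A node of weight $2^i$ has $d>2^{i-1}$ when it receives this weight, and again after each scan it survives. It takes more than $2^{i-2}$ further updates to become overweight. This bounds the number of scans. A scan lowers more than a $\zeta/8$ fraction of the nodes it visits, and a node is lowered $O(\log n)$ times between moves. So scans take $O_\varepsilon(T\log n)$ time.

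Settle takes $O_\varepsilon(\log n)$ time per move. The rest of an iteration of Repair takes $O_\varepsilon(\log n)$ time, using Walker's alias method on the $O(\log n)$ weights.

If $\bar o>\zeta/2$, then with probability at least $\zeta/4$ the sampled weight has overweight fraction at least $\zeta/4$. If $\bar\nu<6\zeta$, then $\nu(v)\le12\zeta$ with probability at least $1/2$. So each iteration stops, scans or settles with probability $\Omega(\zeta)$. The expected number of iterations is therefore $O_\varepsilon(T)$. ∎

## B Solving a Band from a Sample

Sampling nodes is known to preserve the optimal value of dense problems (Alon et al., 2003; see also Bhaskara et al., 2018). We need to extend an arbitrary solution of the sample, which may depend on the whole sample. We use greedy steps in the manner of Mathieu and Schudy (2008), analyzed as iterations of the method of Frank and Wolfe (1956).

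**Lemma 7.** *Let $N=|W|$. Suppose $H$ is given by edge queries and by bags of size at most $2D$ and total size $O_\varepsilon(N)$. Suppose $|N_H[v]|\le D$ for all $v$, and the prizes are integers in $[0,D]$. Then w.h.p. one can find a labeling of cost at most $\alpha\operatorname{opt}+\delta ND$ in $O_\varepsilon(N+(N/D)\log n)$ expected steps. All inputs to $\mathcal A$ have degree $O_\varepsilon(1)$ and $O_\varepsilon(N)$ nodes.*

*Proof.* Choose $\gamma$ small in terms of $\delta$, and let $m=\lceil\gamma^{-1}\ln(1/\gamma)\rceil$. Then choose $P$ large in terms of these, and $Q$ large in terms of $P$. In this proof, $\chi$ refers to $H$.

**Removing prizes.** Attach to each node $v$ a private clique of $b(v)$ new nodes, all adjacent to $v$. A labeling gives a clustering of equal cost, in which $v$ joins its clique exactly if it has $\bot$.

Conversely, given a clustering, assign $\bot$ to each original node whose cluster has no other original node, and label the rest by their clusters. If $v$ is labeled, each of its private nodes is separated from $v$ or shares a cluster with another original node. These disagreements pay for $b(v)$, so the cost does not increase. Thus $\mathcal A$ has expected ratio $\alpha$ on instances with bounded degrees and prizes.

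Assigning $\bot$ everywhere costs $|E(H)|\le N\min(N,D)/2$. This settles the case $N\le\delta D$. If $D\le Q$, construct $H$ and keep the best of $O_\varepsilon(\log n)$ runs of $\mathcal A$. By Markov's inequality, each run is good enough with probability $\Omega(\delta)$. From now on assume $N>\delta D$ and $D>Q$, and put $p=P/D$ and $q=Q/D$.

**One trial.** Sample $S\subseteq W$ at rate $q$, and consider $H[S]$ with prizes $\lfloor qb(v)\rfloor$. Give $\bot$ to the nodes with more than $Q/\gamma$ neighbors in $S$, and run $\mathcal A$ on the rest. While some node is adjacent to fewer than half of the other nodes of its class, give it $\bot$. This does not raise the cost. Call the result $x_0$. Each class has diameter at most 2 in $H[S]$, and has size at most $2|N_H[v]\cap S|$ for each member $v$.

We view labelings as weight functions $z(v,\ell)$ and define
$$\langle z,z'\rangle=\sum_{\ell\ne\bot}\sum_{u,v}\chi(u,v)z(u,\ell)z'(v,\ell),\qquad b(z)=\sum_vb(v)z(v,\bot),$$
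and $F(z)=\tfrac12\langle z,z\rangle+b(z)$. Give $x_0$ weight $1/q$ on each node of $S$.

The sampled instance has expected optimum at most $q^2\operatorname{opt}$ and expected total at least $q^2\operatorname{tot}-qN$. The expected number of edges at removed nodes is at most $(\gamma/Q)\,qN(Q^2+Q)\le2\gamma q^2ND$. Hence
$$\mathbb E F(x_0)\ge\operatorname{tot}-\alpha\operatorname{opt}-3\gamma ND.\tag{3}$$

Sample $S_0\subseteq S$ at rate $p/q$, and independently sample $S_1,\dots,S_m\subseteq W$ at rate $p$. Name each class meeting $S_0$ by its least node in $S_0$.

We now define labelings $x_1,\dots,x_m$ of $W$, with unit weights. Let $\hat x_t$ be the restriction of $x_t$ to $S_t$, with weights $1/p$. Put $z_0=x_0$, $\hat z_0=\hat x_0$, and
$$z_t=(1-\gamma)z_{t-1}+\gamma x_t,\qquad \hat z_t=(1-\gamma)\hat z_{t-1}+\gamma\hat x_t.$$
In $x_t$, each node $v$ makes the choice of highest score. Label $\ell$ scores $\sum_u\chi(u,v)\hat z_{t-1}(u,\ell)$, and $\bot$ scores $b(v)$. Ties go to $\bot$ and then to the least name. Let $g_t(v)\ge0$ be the winning score.

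In the trial's final labeling $x$, each node independently copies $x_t$ with probability $\gamma(1-\gamma)^{m-t}$ for $1\le t\le m$, and otherwise takes $\bot$.

**Class sizes.** Let $\|z\|_Y$ be the Euclidean norm of $(z(Y,\ell))_{\ell\ne\bot}$, and let $\|z\|=\|z\|_W$. A node choosing $\ell$ in $x_t$ has more than half of the $\hat z_{t-1}$-weight of $\ell$ in its neighborhood. By double counting, classes of $x_t$ have size at most $2D$ for $t\ge1$. For $x_0$, the bound on class sizes gives $\mathbb E\|x_0\|^2\le2q^{-2}\cdot qN(1+qD)$. So for all $r,t\ge0$,
$$\mathbb E\|x_t\|^2\le4ND,\qquad \mathbb E|\langle x_r,x_t\rangle|\le\mathbb E\|x_r\|\|x_t\|\le4ND.\tag{4}$$

**Sampling error.** Let $e=\hat x_t-x_t$, and let $x_t(Y)$ be the total weight of $x_t$ on $Y$. Given $S$ and $x_t$, we have $\mathbb E\|e\|_Y^2\le x_t(Y)/p$. For every $r$,
$$|\langle x_r,e\rangle|\le2\sum_vx_r(\{v\})\,\|e\|_{N_H[v]}+\|x_r\|\|e\|.$$
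The factor $x_r(\{v\})$ has mean 1 and depends only on whether $v\in S$. Also $\mathbb E\,x_t(N_H[v])\le2D$, even given $v\in S$. By Cauchy–Schwarz and (4),
$$\mathbb E|\langle x_r,\hat x_t-x_t\rangle|=O(ND/\sqrt P)\le\gamma ND.\tag{5}$$

**The sample does not inflate scores.** We claim that for $t\ge1$,
$$\mathbb E\,[g_t(S)/q-g_t(W)]\le\gamma ND.\tag{6}$$
Let $h(v)=D+|N_H[v]\cap(S_0\cup\dots\cup S_m)|/p$. Then $g_t\le h$, and $\mathbb E h(v)^2=O(m^2D^2)$, even given $v\in S_0$. So $\mathbb E g_t(S_0)/q=O(mNDP/Q)$.

Condition on $S_0,\dots,S_m$. The set $R=S\setminus S_0$ samples $W\setminus S_0$ independently at a rate of at most $q$. Let $R'$ be an independent copy of $R$.

The function $g_t$ is now determined by the restriction $\pi$ of $x_0$ to $S_0$, so we write it as $g^\pi$. Let $\Pi$ be the set of maps sending each $u\in S_0$ to $\bot$ or to a node of $S_0$ within distance 2 of $u$ in $H[S_0\cup R\cup R']$. The actual restriction lies in $\Pi$ and is independent of $R'$. Hence
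$$\mathbb E[g_t(R)-qg_t(W)]\le\mathbb E\max_{\pi\in\Pi}\,[g^\pi(R)-g^\pi(R')].$$

Given $R\cup R'$ and $R\cap R'$, the set $\Pi$ is fixed, and the nodes of $R\triangle R'$ carry independent uniform signs. For a finite set $\mathcal F$ of vectors of norm at most $a$, the expected maximum inner product with a uniform sign vector is at most $a\sqrt{2\ln|\mathcal F|}$ (Massart, 2000).

Now remove all conditioning. The radius-2 ball around a node of $S_0$ has expected size $O(Q^2)$, so $\mathbb E\ln|\Pi|=O(pN\log Q)$. Also $\mathbb E\sum_{v\in R\cup R'}h(v)^2=O(qNm^2D^2)$. By Cauchy–Schwarz, the left side of (6) is
$$O\Bigl(mND\bigl(P/Q+\sqrt{(P\log Q)/Q}\bigr)\Bigr).$$
This proves (6) for large $Q$.

**Value of a trial.** With $y=x_t-z_{t-1}$,
$$F(z_t)-F(z_{t-1})=\gamma\bigl(\langle y,z_{t-1}\rangle+b(y)\bigr)+\tfrac{\gamma^2}2\langle y,y\rangle.$$
The quantity $\langle x_r,\hat z_{t-1}\rangle+b(x_r)$ equals $g_t(W)$ for $r=t$. It is at most $g_t(W)$ for $r\ge1$, and at most $g_t(S)/q$ for $r=0$. Therefore
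$$\langle y,\hat z_{t-1}\rangle+b(y)\ge(1-\gamma)^{t-1}\bigl(g_t(W)-g_t(S)/q\bigr).$$
By (4), (5) and (6), each step lowers $\mathbb EF$ by at most $O(\gamma^2ND)$.

The coefficient of $x_0$ in $z_m$ is at most $\gamma$, so removing that term loses $O(\gamma ND)$ in expectation. Independent rounding then loses only the diagonal terms, which total at most $N/2\le\gamma ND$. With (3),
$$\mathbb E\operatorname{cost}(x)\le\alpha\operatorname{opt}+O(\gamma\log(1/\gamma)ND)\le\alpha\operatorname{opt}+\kappa,\qquad\text{where }\kappa=\delta ND/8 .$$
Put $F^*=\operatorname{tot}-\alpha\operatorname{opt}-2\kappa$. By Markov's inequality, $\operatorname{val}(x)\ge F^*$ with probability at least some $\xi=\Omega(\delta)$.

**Evaluating a trial.** We compute and store labels only when they are needed. To label $v$, we inspect the sampled nodes in the bags containing $v$ and look up the total weights of their labels. Each bag has $O_\varepsilon(1)$ sampled nodes in expectation. So setting up a trial takes $O_\varepsilon(N/D)$ expected steps, and writing out all of $x$ takes $O_\varepsilon(N)$.

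To estimate $\operatorname{val}(x)$, sample fresh nodes at rate $p$, and weight sampled pairs by $p^{-2}$ and sampled prizes by $p^{-1}$. This takes $O_\varepsilon(N/D)$ expected steps. The estimate is unbiased. Classes have size at most $2mD$, so its variance is $O(m^2ND^3/P)$. Since $D<N/\delta$, for large $P$ the error exceeds $\kappa$ with probability at most $\xi/8$.

**Amplification.** Run $J=\Theta_\varepsilon(\log n)$ trials with one estimate each. Let $\tau$ be the $\lceil\xi J/2\rceil$-th largest estimate. By Chernoff bounds, w.h.p. $\tau\ge F^*-\kappa$, and a fresh trial has estimate at least $\tau$ with probability at least $\xi/4$. So a fresh trial has value at least $\tau-\kappa$ with probability at least $\xi/8$.

Now draw fresh trials, evaluating each by the median of $O(\log n)$ estimates. Accept the first whose median is at least $\tau-2\kappa$, and write it out. This takes $O_\varepsilon(1)$ trials in expectation, and Wald's identity gives the time bound. W.h.p. the accepted value is at least $F^*-4\kappa$, which proves the lemma. ∎

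## C Every Band is Clustered Well

Below, $w(U)$ refers to the weights at the start of the epoch.

**Lemma 8.** *In each epoch:*

1. *At most $4\beta^{-13}M$ nodes ever enter $W$, and all of them existed when the epoch began. Each node of $W$ is loose or in a core of this or a lower band.*
2. *Closed cores satisfy $|I(K)|\le2\beta^8k$ and $\sum_K|I(K)|^2\le12\beta w(U)$.*

*Proof.* The total mass on nodes is at most $M$, and so is the total mass on cores. So at most $M+\beta^{-5}M+2\beta^{-13}M$ nodes enter $W$. The other claims of item 1 hold when a node enters, and a node leaves $W$ when it moves.

Let $\mu(K)$ be the mass of $K$. A member of a closed core is in $W$ only if its own mass is at least $\beta^5$. Hence $|I(K)|\le2\mu(K)/\beta^5\le2\beta^8k$. A node $v$ puts mass only on cores with $k\le3w(v)/\beta^2$. Therefore
$$\sum_K|I(K)|^2\le4\beta^3\sum_K\mu(K)k\le12\beta w(U).\qquad∎$$

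Call a node or a pair $(v,K)$ *missed* if its mass is below $\beta^5$ although its expected masses in the sweeps so far sum to at least $3\beta^5$. Each expectation is conditioned on the past.

**Lemma 9.** *After a checkpoint, fewer than $\delta M$ visible nodes are unswept. W.h.p., at most $\delta M$ nodes and $\delta M$ pairs are missed, and the estimates made in Solve have total absolute error at most $\delta MD$.*

*Proof.* The first claim follows from the test. Each sweep handles more than $\delta M/2$ nodes, so there are at most $J=2/\delta$ sweeps.

A missed node receives less than half its expectation in some sweep where this expectation is at least $\beta^5/J$. In one sweep, only $O_\varepsilon(M)$ nodes have so large an expectation. For any fixed $\lceil\delta M/J\rceil$ of them, the total number of hits is a sum of independent indicators with mean $\Omega_\varepsilon(LM)$. So the probability that this many nodes fall below half is at most $2^{O_\varepsilon(M)}e^{-\Omega_\varepsilon(LM)}$. This is negligible by the choice of $L$. The same argument applies to pairs.

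Solve makes at most $aM$ independent estimates, for some $a=O_\varepsilon(1)$. Each has error at most $2D$, and has error above $\delta D/(2a)$ with probability $e^{-\Omega_\varepsilon(L)}$. By the same union bound, w.h.p. fewer than $\delta M/4$ estimates exceed this error. ∎

**Lemma 10.** *An epoch creates $O_\varepsilon(M/D)$ bags, each attempt succeeds with probability $\Omega_\varepsilon(1)$, and $|N_H[v]|\le D$ for all $v$. After Cover, any family of disjoint sets of small nodes, each of size at most $D$, contains at most $\delta|W|D$ uncovered edges inside its sets.*

*Proof.* When $v$ first enters a bag, $d(v)\le D$. By Lemma 8, every edge at $v$ that is ever covered in the epoch exists at that moment. This bounds the degrees in $H$. It also shows that only $O_\varepsilon(MD)$ edges are ever covered.

In an attempt, each possible endpoint appears in its list with probability at least $1-1/e$. So $\mathbb E\varphi\ge\psi/3>\delta^4/6$, and the attempt succeeds with probability at least $\delta^4/12$. A new bag has $\varphi>\delta^4/24$, so it covers at least $\delta^4D^2/48$ new edges. This bounds the number of bags.

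Suppose the $i$-th set has $s_i$ nodes and $f_i$ uncovered edges, and let $f=\sum_if_i$. The largest eigenvalue of a graph is at least its average degree. So these $f_i$ edges form at least $(2f_i/s_i)^4$ closed walks of length four. Each such walk is a successful outcome of the experiment defining $\psi$. By $s_i\le D$ and convexity,
$$\delta^4>\psi\ge\frac1{|W|D^4}\sum_is_i\Bigl(\frac{2f_i}{s_i}\Bigr)^4\ge\Bigl(\frac{2f}{|W|D}\Bigr)^4.\qquad∎$$

Since $|W|\ge M/2$ at a checkpoint, the hypotheses of Lemma 7 hold in Solve.

Now fix the end of an update and the selected shift. For each band, let $X$ be the union of $Z$ and the working sets of all higher bands. Define
$$W'=W\setminus X,\qquad K^\circ=K\setminus(W\cup X)\ \text{ for its closed cores},\qquad \mathcal E=\beta w(U)+D|X|.$$
By Lemma 8, the sets $W'$ and $K^\circ$, taken over all bands, are pairwise disjoint. Since $\delta D=\beta^{14}A$, we also have $\delta|W|D\le4\beta w(U)\le4\mathcal E$ for $W$ at any time of the epoch.

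At most $\delta M$ nodes of $U$ lie in $Z$, so $\sum_{\text{bands}}w(U)\le2w(V)$. The values of $D$ for the bands below $[A,\Delta)$ sum to at most $2\beta^{14}A$. So the working set of this band adds at most $8\beta w(U)$ to their terms $D|X|$. Also $D|Z|\le\beta w(U)$. By Lemma 5,
$$\sum_{\text{bands}}\mathcal E=O(\beta w(V))=O(\varepsilon)\mathrm{OPT}.\tag{7}$$

The *current instance* of a band consists of the covered edges on $W'$, with prizes
$$b'(v)=\max\bigl(\{0\}\cup\{\chi(v,K^\circ):v\in I(K)\}\bigr).$$
We mark its quantities with primes.

**Lemma 11.** *The output clusters of a band's labels and cores have total gain at least*
$$\sum_{K\text{ closed}}\operatorname{gain}(K^\circ)+\operatorname{tot}'-\alpha\operatorname{opt}'-O(\mathcal E).$$

*Proof.* If $M=0$, then $W$ is empty and only the last paragraph is needed. Otherwise, compare the current instance with the one last solved. There has been no sweep since then, so only nodes of $X$ have been removed. Each takes at most $D$ edges and a prize of at most $D$ with it. Newer bags add at most $\delta MD$ edges.

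The set $K^\circ$ is obtained from the earlier $K\setminus W$ by removing nodes of $X$, where we put $K^\circ=\emptyset$ for a dissolved core. Each removal changes $\chi(v,\cdot)$ by one for the at most $D$ nodes $v\in I(K)$. Cores created since then have $K^\circ=I(K)=\emptyset$.

With Lemma 9, the estimated prizes of the nodes $v\in W'$ therefore differ by $O(\mathcal E)$ in total both from $b'(v)$ and from $\chi(v,K(v)^\circ)$. The latter is read as 0 if $K(v)$ is undefined. So the total, the optimum and the value of any labeling differ by $O(\mathcal E)$ between the two instances. By Lemma 7, the stored labeling satisfies $\operatorname{val}'(x)\ge\operatorname{tot}'-\alpha\operatorname{opt}'-O(\mathcal E)$.

The classes of $x$ on $W'$ are output clusters, and uncovered edges only raise their gain. The output cluster of a closed core $K$ has at most $D$ nodes. It consists of $K^\circ$, the nodes $v\in W'$ with $x(v)=\bot$ and $K(v)=K$, and some nodes of $K\cap X$. Its gain is at least
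$$\operatorname{gain}(K^\circ)+\sum_{\text{such }v}\chi(v,K^\circ)-|I(K)|^2-D|K\cap X|.$$
The output cluster of an open core lies in $K\cap X$ and has gain at least $-D|K\cap X|$. Sum these bounds and apply Lemma 8. ∎

## D A Near-Optimal Clustering Respects the Bands

We use two consequences of optimality. At least half of the pairs across any bipartition of an optimal cluster are edges. At most half of the pairs between two optimal clusters are edges.

**Lemma 12.** *There is a clustering $\mathcal C'$ of cost $(1+O(\varepsilon))\mathrm{OPT}$ in which each non-singleton cluster $C'$ has one of two types.*

1. *For some band, $C'\subseteq W'$, $|C'|\le D$, and $d(v)\le D/2$ for all $v\in C'$.*
2. *For some closed core $K$, we have $C'\subseteq K^\circ\cup(I(K)\cap W')$ and*
$$\operatorname{gain}(C')\le\operatorname{gain}(K^\circ)+b'(C'\cap W')+|I(K)|^2.$$

*Distinct clusters of type 2 use distinct cores.*

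*Proof.* We start from the optimal clustering and turn some nodes into singletons. Doing so to a node in a cluster of size $s$ costs at most $s$.

**Discarded nodes.** Let $v$ lie in an optimal cluster $C$ of size $s$. A loose node is *light* if $w(v)<\beta s$. We discard $v$ in the following cases, using the first that applies.

- If $d(v)>s/\varepsilon$. Then $s\le2\varepsilon\operatorname{err}(v)$.
- If $w(v)>s/\beta$. Then $s\le\beta w(v)$.
- If $v$ is loose, is not light, and has its weight in a gap. Then $s\le w(v)/\beta$, and the gaps hold total weight at most $\beta^2w(V)$.
- If $v$ is loose, is not light, and in its band lies in $Z$, is unswept, or is in a missed pair.

In the last case $s\le D$ and $d(v)\le w(v)/\beta^2$. Degrees have changed by less than $A$ since the last checkpoint, so $v$ was visible then unless $v\in Z$. By Lemma 9, each band has at most $3\delta M$ such nodes.

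Call the loose nodes that are neither light nor discarded *regular*. The regular nodes of $C$ have weights in $[\beta s,s/\beta]$, so they lie in the working set of a single band.

Say that a core $K$ *dominates* $C$ if $|C\setminus K|\le s/10$. The *band of $C$* is the band of its dominating core if it has one, and otherwise the band of its regular nodes, if any. In both cases $s\le4\Delta/\beta^2$, so $s/\varepsilon\le D/2$.

Let $R=R(C)$ contain the discarded nodes of $C$, and also the nodes of $C$ that lie in $X$ or are missed in the band of $C$. By Lemmas 5 and 9 and (7),
$$\sum_C|C|\,|R(C)|=O(\varepsilon)\mathrm{OPT}.\tag{8}$$

**Case 1: a core $K$ dominates $C$.** If $|R|\ge s/10$, turn all of $C$ into singletons, which (8) pays for. Otherwise let $C'=C\setminus R$. Some member of $K$ has $d\le s/\varepsilon$, so Lemma 4 gives
$$s/2\le k\le3s/\varepsilon,\qquad \eta|K|\le2\varepsilon s.$$

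Let $v\in C'\setminus K$. By optimality, $v$ has at least $0.4s$ neighbors in $K$. By Lemma 4(4), at least $s/3$ of them are older than $v$. If $v$ were in another core, it would have at most $2\eta d(v)\le2\varepsilon s$ such neighbors. So $v$ is loose with $w(v)\ge s/3$, and hence regular.

Now $\beta w(v)/2\le k\le3w(v)/\beta^2$. By (1), $K$ belongs to the band of $v$, so $v\in W'$. The older neighbors were already in $K$ when $v$ was swept. Hence $(v,K)$ had expected mass at least $(s/3)\beta^2/(2w(v))\ge\beta^3/6$. The pair is not missed, so its mass is at least $\beta^5$.

If $K$ is open, then $C'$ has type 1. If $K$ is closed, then $C'\subseteq K^\circ\cup(I(K)\cap W')$. Add the nodes of $K^\circ\setminus C'$ to $C'$ one at a time. Each has at least $(0.8-2\varepsilon)s$ neighbors and at most $(0.1+2\varepsilon)s$ non-neighbors in the growing set, so the gain does not fall. The final set is $K^\circ\cup(C'\cap W')$, which gives the inequality of type 2.

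If $K$ dominated two retained clusters, of sizes $s$ and $s'$, they would be joined by at least $0.9s(0.9-2\varepsilon)s'>ss'/2$ edges. This contradicts optimality.

**Case 2: no core dominates $C$, and $s\ge2$.** Let $Y=C\setminus(W'\cup R)$, with $W'=\emptyset$ if $C$ has no band. The set $C'=C\setminus(R\cup Y)$ is empty or has type 1. It remains to bound $s|Y|$.

Call an edge inside $C$ *foreign* if its ends are not in a common core. Its *owner* is its younger end. Call a core *resident* if at least half of it lies in $C$. Lemma 4 gives two bounds.

- Resident cores have total size at most $2s$. So each node is the owner of at most $2\eta s$ foreign edges owned by their members, and is the other end of at most $2\eta s$.
- A node $y\in C$ in a non-resident core $K$ has $\operatorname{err}(y)\ge|K|/3$. So these nodes own at most $3\eta\operatorname{err}(C)$ foreign edges in total.

Partition $C$ into its intersections with cores and its single loose nodes. Each part misses at least $s/10$ nodes of $C$. By optimality, a part of size $a$ has at least $as/20$ foreign edges. Counting foreign edges by owner gives $s^2/40\le2\eta s^2+3\eta\operatorname{err}(C)+w(C)$, and so
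$$s^2=O\bigl(w(C)+\eta\operatorname{err}(C)\bigr).\tag{9}$$

Let $f(y)$ be the number of foreign edges at $y$. If $y$ is loose or its part has size at most $s/4$, then $f(y)\ge s/4$.

Consider a part $C\cap K$ of size $a>s/4$ that meets $Y$. Then $s/8\le k\le3s/\varepsilon$. If $C$ has a band, (1) shows that $K$ belongs to it, and $K$ is closed because it meets $Y$. So at most $|I(K)|\le a/40$ nodes of the part lie in $W'$. The remaining nodes of the part have at least $as/40$ foreign edges. Altogether,
$$f(Y)\ge s|Y|/40-s|R|.\tag{10}$$

No regular node lies in $Y$. We claim that each $y\in Y$ has fewer than $\beta s$ foreign edges owned by regular nodes. Suppose otherwise. Then $M\ge\beta s\ge\beta^2A$. For each such owner $v$, the core of $y$, if any, has $k\le3s/\varepsilon\le3w(v)/\beta^2$, so $v$ keeps its draws of $y$. The expected mass of $y$ is therefore at least $\beta s\cdot\beta^3/(2s)\ge3\beta^5$. Since $y$ is neither missed nor in $X$, it lies in $W'$. This is a contradiction.

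Light nodes own at most $\beta s^2$ foreign edges, and nodes of $R$ own at most $s|R|$. Thus
$$f(Y)\le(4\eta+\beta)s|Y|+2\bigl(3\eta\operatorname{err}(C)+\beta s^2+s|R|\bigr).$$
With (9) and (10), this gives $s|Y|=O(s|R|+\beta w(C)+\eta\operatorname{err}(C))$. By (8) and Lemma 5, the sum over all clusters is $O(\varepsilon)\mathrm{OPT}$. ∎

## E Runtime Analysis

**Lemma 13.** *The first $T$ updates take $O_\varepsilon(T\log n)$ expected steps.*

*Proof.* Lemma 6 covers Repair. There are $O_\varepsilon(1)$ shifts, so we fix one. Reporting a move to the bands takes $O(\log n)$ time, and reporting a lowering takes $O(1)$. Both fit within the bound, as does maintaining the weight in the gaps.

Each band has $O_\varepsilon(T)$ events. Indeed, there are $O_\varepsilon(T)$ moves, and between two moves of a node only $O_\varepsilon(1)$ of its lowerings concern a given band. A finished epoch has more than $\delta M$ events, and the last epoch has $M\le T$. So the values of $M$ over a band's epochs sum to $O_\varepsilon(T)$.

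To decide whether an edge is covered, we compare the bag lists of its ends. In Cover, each sampled endpoint equals any given node with probability at most $1/|W|$. So this comparison takes $O_\varepsilon(1)$ expected time.

An epoch has $O_\varepsilon(1)$ sweeps and runs of Solve. It has $O_\varepsilon(M/D)$ expected attempts at making a bag, each costing $O_\varepsilon(D+\log n)$. By Lemma 7, its expected cost is
$$O_\varepsilon\bigl(M+(M/D)\log n+\log n\bigr),$$
plus $O_\varepsilon(\log n)$ for each later checkpoint. There are $O(\log n)$ bands, and $\sum1/D$ and $\sum1/\lceil A\rceil$ are bounded. So the first two terms and the later checkpoints total $O_\varepsilon(T\log n)$.

If $M\ge\beta^2A$, the third term is absorbed by the second. Epochs with $M=0$ run no checkpoints, and at most $T$ unfinished epochs have $M>0$. It remains to count finished epochs with $M<\beta^2A$.

In these epochs no node enters $W$ through its own mass, so every event is of one of the first two kinds. A move is such an event for at most two bands. A scan of weight $2^i$ causes events in $O(i+1)$ bands. By Lemma 6, the number of these epochs is at most $O_\varepsilon(T)+\sum_iO((i+1)T/2^i)=O_\varepsilon(T)$. ∎

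## F Proof of the Main Theorem

*Proof of Theorem 1.* Take $\mathcal C'$ from Lemma 12. For each band, let $y$ be the labeling of $W'$ whose classes are the band's clusters of type 1, with $\bot$ elsewhere. The nodes of these clusters were small at the last checkpoint. By Lemma 10, the clusters contain $O(\mathcal E)$ uncovered edges.

For every closed core, Lemmas 4(2) and 8(2) give $\operatorname{gain}(K\setminus W)\ge0$. Hence $\operatorname{gain}(K^\circ)\ge-D|K\cap X|$. Use this for the cores without a cluster of type 2, and Lemma 12 for the others. With Lemma 8 we obtain
$$\operatorname{gain}(\mathcal C')\le\sum_{\text{bands}}\Bigl(\sum_{K\text{ closed}}\operatorname{gain}(K^\circ)+\operatorname{val}'(y)+O(\mathcal E)\Bigr).\tag{11}$$

We next bound the three parts of $\operatorname{cost}'(y)$.

- A covered edge not inside a class is cut by $\mathcal C'$ or lies inside some $I(K)$.
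- A pair inside a class that is not a covered edge is a disagreement of $\mathcal C'$ or an uncovered edge.
- The prize of a labeled node is at most its number of edges to one set $K^\circ$, and $\mathcal C'$ cuts all of these edges.

The sets $W'$ and $K^\circ$ are pairwise disjoint, so no disagreement is used twice. Therefore
$$\sum_{\text{bands}}\operatorname{cost}'(y)\le\operatorname{cost}(\mathcal C')+O\Bigl(\sum_{\text{bands}}\mathcal E\Bigr).\tag{12}$$

Note that $\operatorname{tot}'-\alpha\operatorname{opt}'\ge\operatorname{val}'(y)-(\alpha-1)\operatorname{cost}'(y)$. Sum Lemma 11 over the bands and apply (7), (11) and (12). The output has gain at least
$$\operatorname{gain}(\mathcal C')-(\alpha-1)\operatorname{cost}(\mathcal C')-O(\varepsilon)\mathrm{OPT}.$$
Its cost is thus at most $\alpha\operatorname{cost}(\mathcal C')+O(\varepsilon)\mathrm{OPT}=(\alpha+O(\varepsilon))\mathrm{OPT}$. Rescaling $\varepsilon$ gives the stated ratio.

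It remains to account for failures. Halt the algorithm if it reaches $n^5$ steps. Each randomized subroutine runs within one update and uses fresh randomness. So, whatever the adversary does, some subroutine fails with probability $O(n^{-15})$. This adds $O(1)$ to the expected number of steps. Lemma 13 bounds the expected number of steps up to the first failure. By Markov's inequality, the limit is reached without a failure with probability $O_\varepsilon(n^{-4}\log n)$. In all other executions the argument above applies after every update. ∎

*Proof of Corollary 2.* For item 3, let $\mathcal A$ be exhaustive search. For item 2, use Theorem 1.3 of Azizeddin and Kipouridis (2026), which gives expected ratio $4/3-10^{-63}$ in expected polynomial time.

For item 1, we use the rounding theorem of García-Soriano and Schohn (2026). Let $z_S\ge0$ satisfy $\sum_{S\ni v}z_S=1$ for every node $v$. Its LP value is $|E|-\sum_Sz_S\operatorname{gain}(S)$. They analyze two roundings.

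- The first repeatedly draws $S$ in proportion to $z_S$ and clusters its remaining nodes.
- The second repeatedly draws a uniform remaining pivot $u$, and a set $S\ni u$ with probability $z_S$. Each remaining node $v$ joins $u$ independently. The probability is an explicit function of $\chi(u,v)$, of $y_{uv}=\sum_{S'\ni u,v}z_{S'}$, and of whether $v\in S$.

They prove that a fixed convex combination of the two expected costs is at most $1.3865$ times the LP value. (Both cited analyses are computer-assisted. Theorems 1 and 3 do not depend on them.) Applied to two isolated nodes, this guarantee shows that a non-neighbor with $y_{uv}=0$ never joins the pivot. So on bounded-degree graphs both roundings take expected linear time, provided the sets in the support are connected, have bounded size, and have weights bounded away from zero.

It remains to find such a $z$ in linear time. This is a bounded-degree packing LP, a type of problem known to admit local algorithms (Kuhn et al., 2006). We give a direct argument, in which constants may depend on $d_0$.

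First output and remove all components that are cliques, leaving $N$ nodes. Each remaining node lies on an induced path with three nodes, so $\mathrm{OPT}=\Omega(N)$. Optimal clusters are connected and have at most $2d_0+1$ nodes. Introduce a variable for each such set with positive gain, which gives $O(N)$ variables. For a large constant $a$, define the concave function
$$f(z)=\sum_Sz_S\operatorname{gain}(S)-a\sum_ve_v^2,\qquad e_v=\max\Bigl(0,\sum_{S\ni v}z_S-1\Bigr).$$

Let $1/h$ be an integer much larger than $a$. Starting from $z=0$, change a variable by $\pm h$, keeping it nonnegative, whenever this raises $f$ by at least $h^2$. Since $f=O(N)$ and each change affects $O(1)$ variables, a work list implements this in linear time.

At the end, $f(z)\ge0$, which implies $\sum_Sz_S=O(N)$. Every partial derivative is at most $O(ah)$, and is at least $-O(ah)$ where $z_S>0$. By concavity, comparison with the optimal clustering gives $f(z)\ge|E|-\mathrm{OPT}-O(ahN)$.

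Remove the excesses $e_v$ by decreasing variables in multiples of $h$. This loses gain at most $O(\sum_ve_v)\le a\sum_ve_v^2+O(N/a)$. Fill the remaining slack with singletons. The LP value is now at most $\mathrm{OPT}+O(ah+1/a)N$, which is at most $(1+\varepsilon)\mathrm{OPT}$ for suitable $a$ and $h$.

This gives a static algorithm with expected ratio $1.3865(1+\varepsilon)$ and expected linear time for every degree bound. Theorem 1 with a small enough $\varepsilon$ yields item 1. ∎
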